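\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[left=2.0cm,right=2.0cm,top=2.5cm,bottom=3.5cm,a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\INT}[1]{\int #1\,\mathrm{d}\mu}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\ubc}{ubc}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Exchanging limits and the James space]{Exchanging limits over contents and the unconditional structure of the James space}
\author{Claude}
\date{Autonomous unpublished manuscript}

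\begin{abstract}
We show that the local unconditional constant of the span of the first $n$ unit vectors of the James space lies between $c\sqrt{\log n}$ and $C\sqrt{\log n\log\log n}$. The best earlier lower bound known to us, obtained by Towsner through proof mining, grows like an inverse of the Ackermann function. Our lower bound rests on a finitary theorem about exchanging limits in integrals of products. We prove it as an inequality for real sequences and then transfer it to arbitrary finitely additive measures, so that no bound depends on the underlying space. For general bounds on fluctuations this yields a singly exponential estimate, and for bounds on the variation it yields an estimate that is optimal up to a constant. Lastly, we determine the exponent of growth for all James spaces of $p$-variation with $1<p<\infty$.
\end{abstract}

\maketitle

\section{Introduction}

When a compactness argument shows that a sequence of constants is unbounded, it leaves open how fast the constants grow. Proof mining \cite{Koh2008} provides general methods for recovering a rate from such an argument, and the rates it finds are usually of low complexity, a phenomenon that Kohlenbach calls proof-theoretic tameness \cite{Koh2020}. An extracted bound of enormous growth therefore raises a further question: does that growth belong to the theorem, or only to the proof that was analysed?\\

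This paper answers that question for a classical example from Banach space theory. The James space $J$ \cite{Jam1950} consists of the null sequences of finite quadratic variation. It does not have local unconditional structure (see \cite{FJT1975,JT1977,Pis1988}). In other words, if $J_n$ denotes the span of the first $n$ unit vectors, then the local unconditional constants $\lambda(J_n,J)$ tend to infinity.\footnote{The definition is recalled in Section \ref{sec:applications}. A lower bound for $\lambda(J_n,J)$ is also a lower bound for the unconditional constant of every basis of every finite-dimensional subspace of $J$ containing $J_n$.} The standard proof passes to a limit lattice and gives no rate. The usual source of quantitative estimates, the invariant of Gordon and Lewis \cite{GL1974}, is of no help either, since Pisier \cite{Pis1988} proved that $J^*$, and hence $J$, has the Gordon--Lewis property.

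Towsner \cite{Tow2015b} made the failure of unconditionality effective. He reduced it to a theorem on exchanging the limits in $\INT{f_ig_j}$ for weakly convergent sequences of functions, of which he developed a quantitative version by means of a regularity lemma \cite{Tow2015a}. The resulting lower bound is inverse Ackermannian. We know of no later improvement, so that the actual rate of growth has remained open. We prove that
\[
c\sqrt{\log n}\;\leq\;\lambda(J_n,J)\;\leq\;C\sqrt{\log n\log\log n}.
\]
Thus the rate is $(\log n)^{1/2+o(1)}$, and the dimension at which the constant first exceeds $B$ is $\exp(B^{2+o(1)})$. For the James space of $p$-variation, we show that the exponent $1/2$ is replaced by $\max\{1/p,1-1/p\}$.\\

Our use of contents follows the work of Neri and Pischke \cite{NP2024} on proof mining in probability theory (see also the subsequent \cite{KNW2026,NOP2026}). They observe that the finitary core of a convergence theorem typically holds already for contents, i.e.\ finitely additive measures, with bounds that are independent of the space. In \cite[Section 10]{NP2024} they isolate a mechanism that produces such results. One first proves a quantitative statement about real sequences whose witnesses are uniform in the sequences. That statement can then be applied at every point of the space, and monotonicity of the content turns it into a statement about random variables.

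Our argument resembles an integral form of this mechanism. Concretely, we bound an antisymmetric bilinear form in two real sequences by maxima taken over small random sets of indices, where the law of those sets does not depend on the sequences. Such an inequality passes to every content without loss (Proposition \ref{pro:transfer}). No regularity lemma and no iteration over the space are then needed, and all of the difficulty moves into finding the right inequality for real sequences. We do not invoke the logical metatheorems of \cite{NP2024}, and the proofs below require no background in logic.\\

We give two such inequalities. The first leads to an exchange-of-limits theorem under an arbitrary bound $K$ on the number of fluctuations, with a bound that is exponential in a polynomial of $K$ (Theorem \ref{thm:fluctuations}). It applies to every Banach space (Corollary \ref{cor:general}). The second leads to a bound that is optimal under assumptions on the variation (Theorem \ref{thm:sharp} and Remark \ref{rem:sharp}), and it is this one that gives the exponent $1/2$.

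Several ingredients have a history. The passage from an unconditional basis to integrals of products follows Towsner \cite{Tow2015b}. Testing a triangular matrix against the Hilbert kernel goes back to Kwapie\'n and Pe\l czy\'nski \cite{KP1970}. The comparison of each factor with a conditional average in Lemma \ref{lem:first} is modelled on the discrepancy bound for information complexity of Braverman and Weinstein \cite{BW2016}. Building a Muckenhoupt weight out of the maximal functions of the given data, as in Lemma \ref{lem:second}, is a standard device from extrapolation theory (see \cite{Duo2001}).\\

Our results have two limits. The estimates for $J$ differ by a factor of $\sqrt{\log\log n}$, and we do not close that gap. Further, our exchange-of-limits theorem assumes bounds on fluctuations, and we make no claim about the weaker assumption of a rate of metastability.

\section{Preliminaries}

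All scalars are real and $\log$ is the natural logarithm. We write $[n]=\{1,\dots,n\}$ and $p'=p/(p-1)$. Throughout, $n\geq 2$ and
\[
L:=\lceil\log_2(n+1)\rceil .
\]

Let $S$ be an algebra of subsets of a set $\Omega$. By a \emph{content} we mean a finitely additive map $\mu:S\to[0,\infty)$. Let $\mathcal{B}(S)$ be the space of uniform limits of $S$-simple functions. The integral of simple functions extends by continuity to a positive linear functional on $\mathcal{B}(S)$ (see \cite{RR1983}). If $u_1,\dots,u_m\in\mathcal{B}(S)$ and $\Phi:\RR^m\to\RR$ is continuous, then $\Phi(u_1,\dots,u_m)\in\mathcal{B}(S)$, since $\Phi$ is uniformly continuous on bounded sets. A \emph{multiplier} is a simple function $\varphi$ with $|\varphi|\leq 1$.\\

Pairs of indices $(s_1,t_1),\dots,(s_m,t_m)$ are called \emph{successive} if $s_1<t_1\leq s_2<t_2\leq\dots\leq s_m<t_m$. The $p$-variation of a finite or infinite real sequence $a$ is
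\[
\var_p(a):=\sup\Big(\sum_{b=1}^m|a_{t_b}-a_{s_b}|^p\Big)^{1/p},
\]
with the supremum taken over all successive pairs. It does not change if we require $t_b=s_{b+1}$ for all $b<m$. We say that $a$ has \emph{at most $K$ $\varepsilon$-fluctuations} if, among any successive pairs, at most $K$ satisfy $|a_{t_b}-a_{s_b}|>\varepsilon$.

If $A_1,\dots,A_m$ are disjoint intervals of integers, then
\begin{equation}\label{eq:step}
\var_p\Big(\sum_b c_b\chi_{A_b}\Big)\leq 2\Big(\sum_b|c_b|^p\Big)^{1/p}.
\end{equation}
Indeed, discard the pairs that lie inside a single $A_b$. Each $A_b$ then contains at most one left and at most one right entry of the remaining pairs, and Minkowski's inequality applies.\\

For an integer $t\geq1$, let $\ell(t)$ be the largest power of $2$ dividing $t$, and put
\[
t^-:=t-\ell(t),\qquad I_t:=[t^-,t),\qquad I_t^+:=[t,t+\ell(t)).
\]
The integer intervals $I_t$ and $I_t^+$ are the left and the right half of a dyadic interval. For $t\in[n]$, the length $\ell(t)$ takes one of the $L$ values $1,2,\dots,2^{L-1}$. Given $s\geq 0$, the $t$ with $s\in I_t^+$ are exactly the nonzero terms of $s,s^-,(s^-)^-,\dots$, and the corresponding intervals $I_t$ partition $[0,s)$.\\

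Lastly, we recall the results from harmonic analysis that we use. The first is Hilbert's inequality \cite[Theorem 294]{HLP1952}: for $a,b\in\RR^n$,
\begin{equation}\label{eq:hilbert}
\Big|\sum_{i\neq j}\frac{a_ib_j}{i-j}\Big|\leq\pi\norm{a}_2\norm{b}_2 .
\end{equation}
For functions on $\RR$, write $\langle w\rangle_I$ for the average over a bounded interval $I$, write $Mw(x)=\sup_{I\ni x}\langle|w|\rangle_I$, and let $Hw(x)=\mathrm{p.v.}\int w(y)(x-y)^{-1}\,\mathrm{d}y$. For a positive, locally integrable $w$, let $[w]_1$ be the least $C$ with $Mw\leq Cw$ almost everywhere. For $1<q<\infty$, put $[w]_q=\sup_I\langle w\rangle_I\langle w^{1-q'}\rangle_I^{q-1}$.

\begin{lemma}[see {\cite[Chapter 7]{Duo2001}}]\label{lem:weights}
Let $1<r,q<\infty$.
\begin{enumerate}
\item \emph{(Coifman and Rochberg \cite{CR1980})} If $0\neq w\in L^1(\RR)$, then $[(Mw)^{1/r}]_1$ is bounded by a constant depending only on $r$.
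\item $[uv^{1-q}]_q\leq[u]_1[v]_1^{q-1}$.
\item \emph{(Hunt, Muckenhoupt and Wheeden \cite{HMW1973})} If $[w]_q\leq A$, then the norm of $H$ on $L^q(w)$ is bounded by a constant depending only on $q$ and $A$.
\end{enumerate}
\end{lemma}

\section{Product systems and a transfer principle}

We first fix the finite objects that witness a failure to exchange limits.

\begin{definition}[Product system]
A \emph{product system of length $n$} over a content $\mu$ on $S$ consists of functions $f_1,\dots,f_n,g_1,\dots,g_n\in\mathcal{B}(S)$. For each multiplier $\varphi$, it determines the matrix
\[
\Gamma_\varphi(i,j):=\INT{\varphi f_ig_j}\qquad(i,j\in[n]).
\]
The \emph{rows} of the system are the sequences $\Gamma_\varphi(i,\cdot)$ and its \emph{columns} are the sequences $\Gamma_\varphi(\cdot,j)$, where $\varphi$ ranges over all multipliers. For $\delta>0$, the system is \emph{$\delta$-ordered} if
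\[
\Gamma_1(i,j)-\Gamma_1(j,i)\geq\delta\quad\text{whenever }i>j .
\]
\end{definition}

A bound on the fluctuations of the rows and columns is a quantitative form of the weak convergence of $f_ig_j$ in each index separately. We will use such bounds only through the following two moduli.

\begin{definition}[Maximal moduli]
For a product system and $k\geq1$, put
\[
\rho(k):=\max_{i,E}\INT{|f_i|\max_{j\in E}|g_j|},\qquad
\gamma(k):=\max_{j,E}\INT{|g_j|\max_{i\in E}|f_i|},
\]
where $E$ ranges over the nonempty subsets of $[n]$ with at most $k$ elements.
\end{definition}

The moduli can be estimated by chaining in the manner of Rademacher and Menshov.

\begin{lemma}\label{lem:chaining}
Let $A\geq0$ and let $V:[0,\infty)\to[0,\infty)$ be nondecreasing. Suppose that every row $a$ of a product system satisfies $\max_j|a_j|\leq A$, as well as $\sum_{b=1}^m|a_{t_b}-a_{s_b}|\leq V(m)$ for any $m$ successive pairs. Then
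\[
\rho(k)\leq A+\sum_{s\geq0,\ 2^s<k}V(k2^{-s}).
\]
The same holds for the columns and $\gamma$.
\end{lemma}

\begin{proof}
We first show that any $d_1,\dots,d_m\in\mathcal{B}(S)$ satisfy
\begin{equation}\label{eq:disjoint}
\INT{\max_b|d_b|}\leq\sup_\varphi\sum_b\Big|\INT{\varphi d_b}\Big| .
\end{equation}
Both sides are continuous in the uniform norm, so we may assume that the $d_b$ are simple. Partition $\Omega$ into sets $A_b\in S$ such that the maximum is attained by $|d_b|$ on $A_b$, and put $\varphi_b=\chi_{A_b}\sgn d_b$. For $\sigma\in\{-1,1\}^m$, the function $\varphi^\sigma=\sum_b\sigma_b\varphi_b$ is a multiplier. The average over all $\sigma$ of $\sum_b\sigma_b\INT{\varphi^\sigma d_b}$ is $\sum_b\INT{\varphi_bd_b}$, which is the left side of \eqref{eq:disjoint}. This proves \eqref{eq:disjoint}.

Now fix $i$ and $E=\{j_0<\dots<j_{k_0-1}\}$ with $k_0\leq k$, and put $u_m=f_ig_{j_m}$. For $2^s<k_0$, let $P_s$ be the set of pairs $(c2^{s+1},c2^{s+1}+2^s)$, for integers $c\geq 0$, whose second entry is less than $k_0$. These pairs are successive and there are at most $k2^{-s}$ of them. Removing the binary digits of $m$ one at a time, starting from the lowest, gives
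\[
\max_m|u_m|\leq|u_0|+\sum_{2^s<k_0}\ \max_{(v,w)\in P_s}|u_w-u_v| .
\]
Integrate this, and apply \eqref{eq:disjoint} to each term on the right. The statement for the columns is symmetric.
\end{proof}

\begin{corollary}\label{cor:moduli}
The following statements hold, and so do their analogues for the columns and $\gamma$.
\begin{enumerate}
\item If $1<p<\infty$ and every row $a$ satisfies $\max_j|a_j|\leq B$ and $\var_p(a)\leq B$, then $\rho(k)\leq C_pBk^{1-1/p}$, where $C_p$ depends only on $p$.
\item If every row takes values in $[-1,1]$ and has at most $K$ $\varepsilon$-fluctuations, then $\rho(k)\leq1+2\varepsilon k+2K\lceil\log_2k\rceil$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Lemma \ref{lem:chaining} with $V(m)=Bm^{1-1/p}$ and with $V(m)=\varepsilon m+2K$, respectively.
\end{proof}

We now turn to the statements about real sequences that can be transferred to product systems.

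\begin{definition}[Tests and kernels]
A \emph{row test of size $k$} is a function of $(a,b)\in\RR^n\times\RR^n$ of the form
\[
|a_i|\cdot\EE\max_{j\in E}|b_j|,
\]
where $i\in[n]$ is fixed and $E$ is a random nonempty subset of $[n]$ with at most $k$ elements whose law does not depend on $(a,b)$. A \emph{column test} is defined in the same way with $a$ and $b$ interchanged.

A \emph{kernel} is an odd function $\kappa:\mathbb{Z}\to\RR$ with $\kappa(m)\geq1/m$ for all $m\geq1$. We write
\[
\Lambda_\kappa(a,b):=\sum_{i,j\in[n]}\kappa(i-j)a_ib_j .
\]
\end{definition}

Put $h_i:=\sum_{j\in[n]\setminus\{i\}}|i-j|^{-1}$ and $Z:=\sum_ih_i$. Since $h_i\geq\sum_{m=1}^{n-1}1/m$, we have
\begin{equation}\label{eq:harmonic}
h_i\geq\log n\quad\text{and}\quad Z\geq n\log n .
\end{equation}

\begin{proposition}[Transfer principle]\label{pro:transfer}
Let $\kappa$ be a kernel, let $R_\nu$ be row tests of sizes $k_\nu$, and let $R'_\nu$ be column tests of sizes $k'_\nu$. Let $(c_\nu)$ and $(c'_\nu)$ be summable sequences of nonnegative numbers such that
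\[
\Lambda_\kappa(a,b)\leq\sum_\nu c_\nu R_\nu(a,b)+\sum_\nu c'_\nu R'_\nu(a,b)\quad\text{for all }a,b\in\RR^n .
\]
Then every $\delta$-ordered product system of length $n$, over any content, satisfies
\[
\frac{\delta Z}{2}\leq\sum_\nu c_\nu\rho(k_\nu)+\sum_\nu c'_\nu\gamma(k'_\nu).
\]
\end{proposition}

\begin{proof}
Apply the assumption to $a=(f_i(\omega))_i$ and $b=(g_j(\omega))_j$ for each $\omega\in\Omega$, and integrate. The tests are continuous and the series converge uniformly on bounded sets, so they can be integrated term by term. A row test of size $k$ is a fixed convex combination of functions $|a_i|\max_{j\in E}|b_j|$ with $|E|\leq k$. Its integral is therefore at most $\rho(k)$, and likewise for column tests. As $\kappa$ is odd, the integral of the left side is
\[
\sum_{i>j}\kappa(i-j)\big(\Gamma_1(i,j)-\Gamma_1(j,i)\big)\geq\delta\sum_{i>j}\frac1{i-j}=\frac{\delta Z}{2}.\qedhere
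\]
\end{proof}

\section{An elementary bound for the exchange of limits}

Our first inequality uses the kernel $\kappa_0$ with $\kappa_0(m)=1/m$ for $m\neq0$. Given $i\in[n]$, let $j_1,j_2,\dots$ be independent random indices, each taking the value $j\neq i$ with probability $1/(h_i|i-j|)$. For $b\in\RR^n$, put
\[
N_kb(i):=\EE\max_{m\leq k}|b_{j_m}| .
\]
Then $|a_i|N_kb(i)$ is a row test and $|b_i|N_ka(i)$ is a column test, both of size $k$.

\begin{lemma}\label{lem:first}
For all $a,b\in\RR^n$ and all integers $k\geq2$,
\[
|\Lambda_{\kappa_0}(a,b)|\leq\frac{e+1}{k}\sum_ih_i\big(|a_i|N_kb(i)+|b_i|N_ka(i)\big)+\frac{3\pi k^2}{\log n}\sum_ih_i|a_i|N_1b(i).
\]
\end{lemma}

\begin{proof}
Write $G_i=N_1b(i)$ and $F_j=N_1a(j)$, and note that
\[
W:=\sum_{i\neq j}\frac{|a_i||b_j|}{|i-j|}=\sum_ih_i|a_i|G_i=\sum_jh_j|b_j|F_j .
\]
Only pairs $i\neq j$ with $a_ib_j\neq0$ contribute to the sums we need to estimate, and these have $G_i,F_j>0$. Call such a pair \emph{good} if both $|b_j|/G_i$ and $|a_i|/F_j$ lie in $[1/k,k]$, and \emph{bad} otherwise.

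We begin with the bad pairs. Fix $i$ with $G_i>0$, and put $Y_m=|b_{j_m}|$, so that $\EE Y_m=G_i$. By Markov's inequality, $\PP(Y_m>kG_i)\leq1/k$. Considering the disjoint events that exactly one of $Y_1,\dots,Y_k$ exceeds $kG_i$, we get
\[
N_kb(i)\geq k\Big(1-\frac1k\Big)^{k-1}\EE\big[Y_1\chi_{\{Y_1>kG_i\}}\big]\geq\frac ke\,\EE\big[Y_1\chi_{\{Y_1>kG_i\}}\big].
\]
Also $\EE[Y_1\chi_{\{Y_1<G_i/k\}}]\leq G_i/k\leq N_kb(i)/k$. Multiply these bounds by $h_i|a_i|$, sum over $i$, and then argue in the same way with $a$ and $b$ interchanged. This gives
\begin{equation}\label{eq:bad}
\sum_{(i,j)\text{ bad}}\frac{|a_i||b_j|}{|i-j|}\leq\frac{e+1}{k}\sum_ih_i\big(|a_i|N_kb(i)+|b_i|N_ka(i)\big).
\end{equation}

To treat the good pairs, define for $m\in\mathbb{Z}$ the sets
\begin{align*}
A_m&:=\{i: a_i\neq0\text{ and }k^{2m}\leq G_i/|a_i|<k^{2m+2}\},\\
B_m&:=\{j: F_j>0\text{ and }k^{2m}\leq|b_j|/F_j<k^{2m+2}\}.
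\end{align*}
For a good pair, the quotient of $G_i/|a_i|$ and $|b_j|/F_j$ lies in $[k^{-2},k^2]$. So every good pair belongs to some $A_m\times B_{m'}$ with $|m-m'|\leq1$. Put $\alpha_m=\sum_{i\in A_m}|a_i|G_i$ and $\beta_m=\sum_{j\in B_m}|b_j|F_j$. Then
\[
\sum_{i\in A_m}a_i^2\leq k^{-2m}\alpha_m\quad\text{and}\quad\sum_{j\in B_{m'}}b_j^2\leq k^{2m'+2}\beta_{m'} .
\]
By \eqref{eq:hilbert}, if $|m-m'|\leq1$, the whole rectangle $A_m\times B_{m'}$ contributes at most $\pi k^2\sqrt{\alpha_m\beta_{m'}}$ in absolute value to $\Lambda_{\kappa_0}(a,b)$. By \eqref{eq:harmonic}, both $\sum_m\alpha_m$ and $\sum_m\beta_m$ are at most $W/\log n$. By the Cauchy--Schwarz inequality, these disjoint rectangles together contribute at most $3\pi k^2W/\log n$. Every contributing pair outside of them is bad, so \eqref{eq:bad} completes the proof.
\end{proof}

Transferring this inequality gives the following estimate, which involves the maximal moduli at a single argument besides $1$.

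\begin{proposition}\label{pro:general}
For a $\delta$-ordered product system of length $n$, put $\psi=\max\{\rho,\gamma\}$. Then, for all integers $k\geq2$,
\[
\delta\leq15\,\frac{\psi(k)}{k}+19\,\frac{k^2\psi(1)}{\log n}.
\]
\end{proposition}

\begin{proof}
Lemma \ref{lem:first} and Proposition \ref{pro:transfer} give
\[
\frac{\delta Z}{2}\leq2(e+1)Z\frac{\psi(k)}{k}+3\pi Z\frac{k^2\psi(1)}{\log n}.
\]
It remains to note that $4(e+1)\leq15$ and $6\pi\leq19$.
\end{proof}

\begin{theorem}\label{thm:fluctuations}
Let $K\geq1$. Suppose that all rows and columns of a $\delta$-ordered product system of length $n$ take values in $[-1,1]$ and have at most $K$ $(\delta/120)$-fluctuations. Then
\[
n\leq\exp\big(38k^2/\delta\big),\quad\text{where }k=\lceil2Q\log_2Q\rceil\text{ and }Q=360K/\delta .
\]
\end{theorem}

\begin{proof}
The assumptions force $\delta\leq2$, so $Q\geq180$. Hence $k\leq Q^2$, and so $k/\log_2k\geq Q$. By Corollary \ref{cor:moduli}(2), we have $\psi(1)\leq1$ and $\psi(k)\leq\delta k/60+6K\log_2k$. Therefore
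\[
15\,\frac{\psi(k)}{k}\leq\frac\delta4+\frac{90K}{Q}=\frac\delta2 ,
\]
and Proposition \ref{pro:general} gives $\delta/2\leq19k^2/\log n$.
\end{proof}

\begin{remark}
This is a finitary form of the exchange of limits. Suppose that $(f_i)$ and $(g_j)$ are infinite sequences whose rows and columns take values in $[-1,1]$ and have at most $K(\varepsilon)$ $\varepsilon$-fluctuations for each $\varepsilon>0$. Bounds on fluctuations pass to pointwise limits, so both $u=\lim_j\lim_i\Gamma_1(i,j)$ and $v=\lim_i\lim_j\Gamma_1(i,j)$ exist. Suppose that $u\neq v$. After changing the sign of the $f_i$ if necessary, we have $u-v=3\delta>0$. Choose $j_1<i_1<j_2<i_2<\dots$ in turn so that $\Gamma_1(i_a,j_b)>u-\delta$ for $a\geq b$ and $\Gamma_1(i_a,j_b)<v+\delta$ for $a<b$. This produces $\delta$-ordered systems of every length, contradicting Theorem \ref{thm:fluctuations}.
\end{remark}

\section{A sharp bound for moduli of polynomial growth}

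Proposition \ref{pro:general} would already give a power of $\log n$ for the James space. To obtain the correct power, we have to avoid the factor $k^2$, and we do so by replacing the sets $A_m$ and $B_m$ with a Muckenhoupt weight.

We now use the kernel $\kappa_1$ given by $\kappa_1(0)=0$ and
\[
\kappa_1(m):=\int_0^1\!\!\int_0^1\frac{\mathrm{d}x\,\mathrm{d}y}{m+x-y}\qquad(m\neq0).
\]
It is finite and odd, and $\kappa_1(m)\geq1/m$ for $m\geq1$ by Jensen's inequality. For $i\in[n]$ and $0\leq l\leq L$, let $W_{i,l}:=\{j\in[n]:|j-i|<2^l\}$. For $r>1$ and $b\in\RR^n$, put
\[
\mathcal{M}_rb(i):=\max_{0\leq l\leq L}\Big(\frac1{|W_{i,l}|}\sum_{j\in W_{i,l}}|b_j|^r\Big)^{1/r}.
\]

\begin{lemma}\label{lem:second}
Let $r>1$ and $0<\theta<1$. There is a constant $C$, depending only on $r$ and $\theta$, such that for all $a,b\in\RR^n$,
\[
|\Lambda_{\kappa_1}(a,b)|\leq C\Big(\sum_i|a_i|\mathcal{M}_rb(i)\Big)^\theta\Big(\sum_j|b_j|\mathcal{M}_ra(j)\Big)^{1-\theta}.
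\]
\end{lemma}

\begin{proof}
We may assume that $a,b\neq0$. Put $F=\sum_ia_i\chi_{[i-1,i)}$ and $G=\sum_jb_j\chi_{[j-1,j)}$, so that $\Lambda_{\kappa_1}(a,b)=\int_\RR F\cdot HG$. Let
\[
u=(M|F|^r)^{1/r},\qquad v=(M|G|^r)^{1/r},\qquad q=\frac1{1-\theta},\qquad w=uv^{1-q}.
\]
By Lemma \ref{lem:weights}, the norm of $H$ on $L^q(w)$ is at most a constant $C_0$ that depends only on $r$ and $\theta$. We have $w^{1-q'}=u^{1-q'}v$, as well as $|F|\leq u$ and $|G|\leq v$ almost everywhere. H\"older's inequality thus gives
\begin{align*}
\Big|\int_\RR F\cdot HG\Big|&\leq C_0\Big(\int_\RR|F|^{q'}u^{1-q'}v\Big)^{1/q'}\Big(\int_\RR|G|^qv^{1-q}u\Big)^{1/q}\\
&\leq C_0\Big(\int_\RR|F|v\Big)^{\theta}\Big(\int_\RR|G|u\Big)^{1-\theta}.
\end{align*}

By symmetry, it remains to show that $v(x)^r\leq8\,\mathcal{M}_rb(i)^r$ for $x\in[i-1,i)$. Let $I\ni x$ be an interval of length $d$. If $I$ meets $[j-1,j)$, then $|j-i|<d+1$. So if $d\leq1$, then $\langle|G|^r\rangle_I\leq\sum_{j\in W_{i,1}}|b_j|^r\leq3\,\mathcal{M}_rb(i)^r$. If $d>1$, choose $l$ with $2d\leq2^l<4d$ and put $W=W_{i,\min\{l,L\}}$. As $W_{i,L}=[n]$, the set $W$ contains every $j\in[n]$ for which $I$ meets $[j-1,j)$. Since $|W|<8d$, we get $\langle|G|^r\rangle_I\leq d^{-1}\sum_{j\in W}|b_j|^r\leq8\,\mathcal{M}_rb(i)^r$.
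\end{proof}

The weight in this proof depends on $a$ and $b$, but it does not appear in the conclusion. The next lemma shows that the conclusion can be expressed by tests, as required for the transfer.

\begin{lemma}\label{lem:sampling}
For $i\in[n]$ and $s\geq1$, let $E_{i,s}$ be the random set obtained by drawing $2^s$ independent uniform samples from each of $W_{i,0},\dots,W_{i,L}$. Then $|E_{i,s}|\leq(L+1)2^s$, and for all $r>1$ and $b\in\RR^n$,
\[
\mathcal{M}_rb(i)\leq2\sum_{s\geq1}2^{-s/r}\,\EE\max_{j\in E_{i,s}}|b_j| .
\]
\end{lemma}

\begin{proof}
Fix $l$ and let $Y=|b_j|$ for $j$ uniform in $W_{i,l}$. For $0<\tau\leq1$, put $Y^*(\tau)=\max\{y:\PP(Y\geq y)\geq\tau\}$. This function is nonincreasing and has the same distribution as $Y$. Splitting $(0,1]$ into the intervals $(2^{-s},2^{1-s}]$ and using Minkowski's inequality, we obtain
\[
(\EE Y^r)^{1/r}\leq\sum_{s\geq1}2^{-s/r}Y^*(2^{-s}).
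\]
With probability at least $1-(1-2^{-s})^{2^s}\geq1/2$, one of $2^s$ independent copies of $Y$ is at least $Y^*(2^{-s})$. Hence $Y^*(2^{-s})\leq2\,\EE\max_{j\in E_{i,s}}|b_j|$. The right side does not depend on $l$, so we can take the maximum over $l$.
\end{proof}

\begin{theorem}\label{thm:sharp}
Let $1<p,q<\infty$ and $0<\theta<1$. There is a constant $c>0$, depending only on $p$, $q$ and $\theta$, with the following property. Suppose that all rows and columns of a $\delta$-ordered product system of length $n$ take values in $[-B,B]$, that the rows have $p$-variation at most $B$, and that the columns have $q$-variation at most $B$. Then
\[
B\geq c\,\delta\,(\log n)^{\theta/p+(1-\theta)/q}.
\]
\end{theorem}

\begin{proof}
Constants $C_1,C_2,\dots$ depend only on $p$, $q$ and $\theta$. Put $\alpha=1-1/p$ and $\beta=1-1/q$. By Corollary \ref{cor:moduli}(1), we have $\rho(k)\leq C_1Bk^\alpha$ and $\gamma(k)\leq C_1Bk^\beta$. Fix $r>1$ with $1/r>\max\{\alpha,\beta\}$.

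For $x,y\geq0$ and $t>0$, we have $x^\theta y^{1-\theta}\leq t^{1-\theta}x+t^{-\theta}y$. So Lemmas \ref{lem:second} and \ref{lem:sampling} give, for all $a,b\in\RR^n$,
\[
\Lambda_{\kappa_1}(a,b)\leq C_2\sum_{i\in[n]}\sum_{s\geq1}2^{-s/r}\Big(t^{1-\theta}|a_i|\,\EE\max_{j\in E_{i,s}}|b_j|+t^{-\theta}|b_i|\,\EE\max_{j\in E_{i,s}}|a_j|\Big).
\]
The right side is a summable combination of tests of sizes $(L+1)2^s$. Proposition \ref{pro:transfer}, \eqref{eq:harmonic} and the choice of $r$ yield
\begin{align*}
\frac{\delta n\log n}{2}&\leq C_1C_2Bn\sum_{s\geq1}2^{-s/r}\Big(t^{1-\theta}(L+1)^\alpha2^{s\alpha}+t^{-\theta}(L+1)^\beta2^{s\beta}\Big)\\
&\leq C_3Bn\Big(t^{1-\theta}(L+1)^\alpha+t^{-\theta}(L+1)^\beta\Big).
\end{align*}
Taking $t=(L+1)^{\beta-\alpha}$, we get $\delta\log n\leq C_4B(\log n)^{\theta\alpha+(1-\theta)\beta}$. This is the claim.
\end{proof}

\begin{remark}\label{rem:sharp}
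For $p=q$, the bound $B\geq c\delta(\log n)^{1/p}$ is optimal up to the constant. Let $\mu$ be the counting measure on $\Omega=[n]$, and put
\[
f_i(t)=\chi_{I_t^+}(i),\qquad g_j(t)=\chi_{I_t}(j).
\]
Then $\Gamma_1(i,j)$ is $1$ for $j<i$ and $0$ otherwise, so the system is $1$-ordered. Each row and each column is a linear combination, with coefficients in $[-1,1]$, of the characteristic functions of at most $L$ disjoint intervals. By \eqref{eq:step}, its $p$-variation is at most $2L^{1/p}$. It also has at most $2L$ $\varepsilon$-fluctuations for every $\varepsilon>0$, so an exponential dependence on $K$ cannot be avoided in Theorem \ref{thm:fluctuations}.
\end{remark}

\section{Applications to local unconditional structure}\label{sec:applications}

We now apply the preceding results to Banach spaces. The \emph{unconditional constant} of a basis is the supremum of the norms of the operators that multiply its vectors by signs. For a finite-dimensional space $F$, we write $\ubc(F)$ for the infimum of these constants over all bases of $F$.

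\begin{definition}[\cite{GL1974}]
Let $E$ be a finite-dimensional subspace of a Banach space $X$. The \emph{local unconditional constant} $\lambda(E,X)$ is the infimum of $\norm{u}\norm{v}$ over all operators $u:E\to U$ and $v:U\to X$ such that $vu$ is the inclusion and $U$ is a finite-dimensional space having a basis with unconditional constant $1$.
\end{definition}

If $E\subseteq F\subseteq X$ and $F$ is finite-dimensional, then renorming $F$ by the supremum over all changes of sign shows that
\begin{equation}\label{eq:superspace}
\lambda(E,X)\leq\ubc(F).
\end{equation}

\subsection{From factorizations to product systems}

\begin{lemma}\label{lem:reduction}
Let $x_1,\dots,x_n\in E$, let $y_1,\dots,y_n\in X^*$, and let $B>\lambda(E,X)$. There is a product system with $\Gamma_1(i,j)=y_j(x_i)$ such that, for every multiplier $\varphi$, there is an operator $T_\varphi:E\to X$ of norm at most $B$ with
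\[
\Gamma_\varphi(i,j)=y_j(T_\varphi x_i).
\]
\end{lemma}

\begin{proof}
Take a factorization with $\norm{u}\norm{v}\leq B$, and let $(e_\omega)_{\omega\in\Omega}$ be a basis of $U$ with unconditional constant $1$. Give $\Omega$ the counting measure. Let $f_i(\omega)$ be the coefficient of $e_\omega$ in $ux_i$, and put $g_j(\omega)=y_j(ve_\omega)$. For a multiplier $\varphi$, the operator $D_\varphi:e_\omega\mapsto\varphi(\omega)e_\omega$ is a convex combination of changes of sign, so its norm is at most $1$. Thus $T_\varphi=vD_\varphi u$ is as required.
\end{proof}

A complemented subspace of a Banach lattice that contains neither $c_0$ nor $\ell_1$ is reflexive (see \cite[Section 1.c]{LT1979}). The next corollary is a finitary counterpart of this fact. Vectors and functionals as in its statement exist for every $n$, with a fixed $\tau$, in each nonreflexive space \cite{Jam1964}.

\begin{corollary}\label{cor:general}
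Let $x_1,\dots,x_n\in X$ and $y_1,\dots,y_n\in X^*$ have norm at most $1$, and suppose that $y_j(x_i)-y_i(x_j)\geq\tau>0$ whenever $i>j$. Let $E$ be the span of the $x_i$, let $B>\lambda(E,X)$, and put $\delta=\tau/B$. Suppose that, for all $x\in X$ and $y\in X^*$ of norm at most $1$, the sequences $(y_j(x))_j$ and $(y(x_i))_i$ have at most $K\geq1$ $(\delta/120)$-fluctuations. Then $n$ satisfies the bound of Theorem \ref{thm:fluctuations}.
\end{corollary}

\begin{proof}
Take the system from Lemma \ref{lem:reduction} and divide each $f_i$ by $B$. The result is $\delta$-ordered. Its rows have the form $(y_j(x))_j$ with $x=T_\varphi x_i/B$. Its columns have the form $(y(x_i))_i$, where $y$ is a norm-preserving extension of $y_jT_\varphi/B$ to $X$. So Theorem \ref{thm:fluctuations} applies.
\end{proof}

\subsection{A basis for the finite-dimensional James spaces}

For $1<p<\infty$, let $J^p$ be the space of null sequences $x=(x(1),x(2),\dots)$ with $\norm{x}:=\var_p(x)<\infty$. Note that $|x(j)|\leq\norm{x}$ for all $j$. Let $J^p_n$ be the span of the first $n$ unit vectors. The James space is $J=J^2$, and $J_n=J^2_n$. The other customary norms on $J$ are equivalent to this one, so they affect only the constants in what follows.

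\begin{proposition}\label{pro:upper}
For $1<p<\infty$,
\[
\ubc(J^p_n)\leq2(2L)^{1/p}\Big(\sum_{d=1}^Ld^{-1/(p-1)}\Big)^{1/p'}.
\]
\end{proposition}

\begin{proof}
The substitution $z(s)=x(n+1-s)$ identifies $J^p_n$ isometrically with the space of functions $z$ on $\{0,\dots,n\}$ with $z(0)=0$, normed by $\var_p$. For $t\in[n]$, let $b_t$ be the restriction of $\chi_{I_t^+}$ to $\{0,\dots,n\}$, and put $a_t=z(t)-z(t^-)$. By telescoping, $z=\sum_ta_tb_t$. So the $b_t$ form a basis, and we estimate its unconditional constant.

We first note that if integers $d(t)\geq0$ satisfy $\sum_{t:\,m\in I_t}d(t)\leq D$ for every integer $m$, then
\begin{equation}\label{eq:colouring}
\sum_td(t)|a_t|^p\leq D\var_p(z)^p .
\end{equation}
Indeed, take $d(t)$ copies of each $I_t$. Any two of these intervals are nested or disjoint. Colouring them greedily in order of decreasing length therefore splits them into $D$ families of disjoint intervals. Within each family the pairs $(t^-,t)$ are successive, and \eqref{eq:colouring} follows.

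Now let $y=\sum_t\sigma_ta_tb_t$ with signs $\sigma_t$, and fix $P=\{s_0<\dots<s_N\}\subseteq\{0,\dots,n\}$. For $s\in P$, define
\[
\mathcal{C}^{\min}_s:=\{t\in[n]:s=\min(I_t^+\cap P)\},\qquad\mathcal{C}^{\max}_s:=\{t\in[n]:s=\max(I_t^+\cap P)\}.
\]
Since $b_t(s_k)\neq b_t(s_{k-1})$ only if $t\in\mathcal{C}^{\min}_{s_k}$ or $t\in\mathcal{C}^{\max}_{s_{k-1}}$, we have
\begin{equation}\label{eq:split}
|y(s_k)-y(s_{k-1})|\leq\sum_{t\in\mathcal{C}^{\min}_{s_k}}|a_t|+\sum_{t\in\mathcal{C}^{\max}_{s_{k-1}}}|a_t| .
\end{equation}
Let $(\mathcal{C}_s)_{s\in P}$ be either of these two families of classes. The classes are disjoint, and the members of one class have distinct lengths $\ell(t)$. Let $d(t)\in[L]$ be the position of $t$ in its class when the class is listed by decreasing length, and put $d(t)=0$ if $I_t^+$ misses $P$. We claim that, for every integer $m$,
\begin{equation}\label{eq:depth}
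\sum_{t:\,m\in I_t}d(t)\leq2L .
\end{equation}

Consider first the classes $\mathcal{C}^{\min}_s$. If $t\in\mathcal{C}^{\min}_s$ and $d(t)>1$, then some $t'\in\mathcal{C}^{\min}_s$ has $I_{t'}^+\supseteq I_t\cup I_t^+$. As $I_t$ lies to the left of $s=\min(I_{t'}^+\cap P)$, it misses $P$. The intervals $I_t$ with $d(t)>1$ are then pairwise disjoint: if one of them were properly contained in another, the larger one would also contain the right sibling of the smaller one, and that sibling meets $P$. So the sum in \eqref{eq:depth} has at most one term greater than $1$, which is at most $L$, and at most $L$ terms equal to $1$.

Consider next the classes $\mathcal{C}^{\max}_s$. List the $t$ with $m\in I_t$ and $d(t)>0$ as $t_1,t_2,\dots$ by decreasing length. Put $\ell_k=\ell(t_k)$ and $\ell_0=2^L$. We show that every member $t'$ of the class $\mathcal{C}^{\max}_s$ of $t_k$ has $\ell(t')<\ell_{k-1}$. This is clear for $k=1$. For $k>1$, we have $s\in I_{t_k}^+\subseteq I_{t_{k-1}}$. If $\ell(t')\geq\ell_{k-1}$, then $I_{t'}^+$ contains $I_{t_{k-1}}$. The inclusion is proper, because one interval is a right half and the other is a left half. So $I_{t'}^+$ also contains $I_{t_{k-1}}^+$, which has a point of $P$ to the right of $s$. This contradicts $t'\in\mathcal{C}^{\max}_s$. It follows that $d(t_k)\leq\log_2(\ell_{k-1}/\ell_k)$, and these bounds sum to at most $L$. This proves \eqref{eq:depth}.

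Put $\Sigma=\sum_{d=1}^Ld^{-1/(p-1)}$. For either family, H\"older's inequality, \eqref{eq:colouring} and \eqref{eq:depth} give
\[
\sum_{s\in P}\Big(\sum_{t\in\mathcal{C}_s}|a_t|\Big)^p\leq\Sigma^{p/p'}\sum_td(t)|a_t|^p\leq2L\,\Sigma^{p/p'}\var_p(z)^p .
\]
By \eqref{eq:split} and Minkowski's inequality, $\var_p(y)\leq2(2L)^{1/p}\Sigma^{1/p'}\var_p(z)$.
\end{proof}

\subsection{The rate of growth}

We can now prove the main result.

\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ such that, for all $n\geq3$,
\[
c\sqrt{\log n}\leq\lambda(J_n,J)\leq\ubc(J_n)\leq C\sqrt{\log n\log\log n}.
\]
Further, let $1<p<\infty$ with $p\neq2$, and put $\sigma=\max\{1/p,1/p'\}$. For every $\eta>0$, there are $c_{p,\eta},C_p>0$ such that, for all $n\geq3$,
\[
c_{p,\eta}(\log n)^{\sigma-\eta}\leq\lambda(J^p_n,J^p)\leq\ubc(J^p_n)\leq C_p(\log n)^{\sigma}.
\]
\end{theorem}

\begin{proof}
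The middle inequalities are instances of \eqref{eq:superspace}. The upper bounds follow from Proposition \ref{pro:upper}, since the sum appearing there is bounded for $p<2$, at most $1+\log L$ for $p=2$, and at most a constant multiple of $L^{(p-2)/(p-1)}$ for $p>2$.

For the lower bounds, fix $1<p<\infty$ and $B>\lambda(J^p_n,J^p)$. Let $x_i=\chi_{[i]}$ and let $y_j$ be the $j$-th coordinate functional. These have norm at most $1$. Moreover, $y_j(x_i)$ is $1$ for $j\leq i$ and $0$ otherwise. So the product system provided by Lemma \ref{lem:reduction} is $1$-ordered, and all its rows and columns take values in $[-B,B]$.

A row consists of the first $n$ coordinates of a vector $T_\varphi x_i$ of norm at most $B$. Its $p$-variation is therefore at most $B$. A column has the form $(y(x_i))_i$ for a functional $y=y_jT_\varphi$ on $J^p_n$ of norm at most $B$. For successive pairs $(s_b,t_b)$ and scalars $c_b$, \eqref{eq:step} gives
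\[
\sum_bc_b\big(y(x_{t_b})-y(x_{s_b})\big)=y\Big(\sum_bc_b\chi_{(s_b,t_b]}\Big)\leq2B\Big(\sum_b|c_b|^p\Big)^{1/p}.
\]
By duality, the $p'$-variation of the column is at most $2B$. Theorem \ref{thm:sharp}, applied with $q=p'$ and $2B$ in place of $B$, now yields
\[
2B\geq c\,(\log n)^{\theta/p+(1-\theta)/p'}
\]
for every $0<\theta<1$, with $c$ depending only on $p$ and $\theta$. For $p=2$, take $\theta=1/2$. For $p\neq2$, take $\theta$ close enough to $0$ or $1$ that the exponent is at least $\sigma-\eta$. Letting $B$ decrease to $\lambda(J^p_n,J^p)$ finishes the proof.
\end{proof}

\begin{remark}
By Theorem \ref{thm:main} and \eqref{eq:superspace}, there are absolute constants $c,C>0$ such that the following holds for all sufficiently large $B$. If $n\geq\exp(CB^2)$, then no finite-dimensional subspace of $J$ containing $J_n$ has a basis with unconditional constant at most $B$. If $n\leq\exp(cB^2/\log B)$, then $J_n$ itself has such a basis. We do not know whether the factor $\log B$ is needed. By Remark \ref{rem:sharp}, any improvement of our lower bound would have to use more about $J$ than the variation of the rows and columns.
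\end{remark}

\end{document}
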